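\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tV}{\mathsf{2V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scan}{\mathsf{scan}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mv}{\mathsf{m}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\begin{document}

\title[Near-Optimal Sliding Window Algorithms]{Near-Optimal Sliding Window
Algorithms for Deterministic Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The latency of sliding window algorithms is determined, exactly or up to
lower-order factors, for three classes of context-free languages. The window
may grow and shrink at both ends, and $n$ denotes its maximal size. Every
deterministic context-free language has latency $\bigO(\sqrt n)$. This improves
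the bound $\bigO(n/\log n)$ and matches the conditional lower bound of Ganardi,
Jachiet, Lohrey and Schwentick. Their constant latency theorem for visibly
pushdown languages is extended to all operator precedence languages, and its
space is reduced to the optimal $\bigO(n)$ bits. For deterministic 1-counter
languages we lower the latency to $\bigO(\log n/\log\log n)$ and prove an
unconditional lower bound of $\Omega(\log n/(\log\log n)^2)$, which rules out
constant latency. If queries return the configuration of the 1-counter
automaton, the optimal latency is $\Theta(\log n/\log\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Sliding window algorithms}
A sliding window algorithm for a fixed language $L$ keeps track of a word, the
\emph{window}, that changes only at its ends, and tells on request whether this
word is in $L$. Its \emph{latency} is the worst-case time of one operation. We
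work in the most general variant, the two-way variable-size model $\tV$, where
letters are inserted and deleted at either end in any order. Throughout, $n$ is
the maximal window size and the word size is $\bigO(\log n)$.

\subparagraph{Latency of context-free languages}
Ganardi, Jachiet, Lohrey and Schwentick \cite{GJLS} proved that visibly
pushdown languages have constant latency and that deterministic 1-counter
languages have latency $\bigO(\log n)$. They also found a deterministic
context-free language that does not have latency $n^{1/2-\epsilon}$ for any
$\epsilon>0$, even for one-way windows of fixed size, unless the online
matrix-vector multiplication (OMV) conjecture \cite{HKNS} fails. They left the
following questions on context-free languages open \cite[Section~5]{GJLS}.
\begin{enumerate}[(Q1)]
\item Do all deterministic context-free languages have latency
$n^{1-\epsilon}$, at least for one-way windows of fixed size?
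\item Does constant latency extend to operator precedence languages?
\item Can the latency of deterministic 1-counter languages be lowered, perhaps
to a constant?
\item Can the space for visibly pushdown and for deterministic 1-counter
languages be lowered to $\bigO(n)$ bits at no cost in latency?
\end{enumerate}
We are not aware of later progress on these questions.

\subparagraph{Content of the paper}
We answer all four questions; see Table~\ref{tab}.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{from \cite{GJLS}} & \multicolumn{2}{c}{this paper}\\
 & latency & bits & latency & bits\\ \hline
visibly pushdown & $\bigO(1)$ & $\bigO(n\log n)$ & $\bigO(1)$ & $\bigO(n)$\\
operator precedence & $\bigO(n/\log n)$ & & $\bigO(1)$ & $\bigO(n)$\\ \hline
det.\ 1-counter & $\bigO(\log n)$ & $\bigO(n\log^2 n)$ & $\bigO(\log n)$ & $\bigO(n)$\\
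 & & & $\bigO(\frac{\log n}{\log\log n})$ & $\bigO(n\log^\epsilon n)$\\
 & & & $\Omega(\frac{\log n}{(\log\log n)^2})$ & any\\ \hline
det.\ context-free & $\bigO(n/\log n)$ & & $\bigO(\sqrt n)$ & $\bigO(n\log n)$\\
 & $\ge n^{1/2-o(1)}$ (OMV) & & &
\end{tabular}
\medskip
\caption{Old and new bounds. The new ones refer to the model $\tV$. Lower
bounds hold for some language of the class.}\label{tab}
\end{table}

Theorem~\ref{thm-dcfl} answers (Q1) with latency $\bigO(\sqrt n)$. Under the
OMV conjecture\footnote{Some hinted variants of the conjecture were recently
refuted \cite{AV}. To our knowledge the conjecture itself is open. None of our
theorems depends on it.} the exponent $1/2$ is therefore optimal, for one-way
and two-way windows of fixed or variable size. Theorem~\ref{thm-opl} answers
(Q2) and the first half of (Q4). Its space bound is optimal, since linear space
is already needed for some regular languages \cite[Table~1]{GJLS}.

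Theorem~\ref{thm-lower} shows that constant latency is impossible for a
real-time 1-counter automaton with three states, even with amortization.
Theorem~\ref{thm-docl} gives the upper bounds for (Q3) and the second half of
(Q4). The latency bounds coincide if a query asks for the configuration reached
by the automaton. For membership queries they differ by a factor $\log\log n$,
which we discuss in Section~\ref{sec-open}.

\subparagraph{Related work}
Constant latency for regular languages goes back to \cite{THS}. Our algorithms
use global rebuilding \cite{Ov}, and Lemma~\ref{lem-scan} is an online version
of an idea of Boja\'nczyk and Parys \cite{BP}. The table in
Section~\ref{sec-dcfl} comes from Cook's simulation of two-way pushdown
automata \cite{Cook}. Trees of stacks are known from substring and suffix
parsing \cite{BL,NB}. Section~\ref{sec-opl} uses the local parsability of
operator precedence grammars, which also underlies parallel parsing
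\cite{BCMPP}. The linking rule in Section~\ref{sec-docl} is a variant of Blum's
union-find structure \cite{Blum}.

Our lower bound combines the information transfer method of P\u{a}tra\c{s}cu
and Demaine \cite{PD}, who also use products of random permutations, with cell
sampling \cite{PTW,Lar}. Weinstein and Yu \cite{WY} used a related combination
for range counting, and the rounds of merges in our hard sequence resemble the
union-find lower bound of Fredman and Saks \cite{FS}. The particular difficulty
for sliding windows is that every operation has only $\bigO(1)$ bits of input
and output. Kim and Park \cite{KP} recently applied a cell probe bound of Ko
\cite{Ko} to a linear context-free language in order to separate parsing
expression grammars from context-free grammars.

\section{Sliding window model}

We write $[N]=\{0,\dots,N-1\}$, and $z[i:j]$ for the factor of a word $z$ from
position $i$ to position $j$. A \emph{$\tV$-algorithm} for a function $f$ on
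$\Sigma^*$ maintains a window $w$, initially empty. The \emph{updates} add or
remove one letter at the left or right end of $w$, and a \emph{query} returns
$f(w)$. A language is identified with its characteristic function. Automata and
grammars are fixed, so their sizes are constants.

\subparagraph{Machine models}
We use the two models of \cite{GJLS}. Algorithms are deterministic and run on a
unit-cost RAM with the usual arithmetic and bitwise instructions. Space
complexity is measured in bits. A word is \emph{packed} if it is stored with
$\bigO(1)$ bits per letter, so that logarithmically many consecutive letters
can be read or written in constant time. Lower bounds hold in the non-uniform
cell probe model. There, an operation is a decision tree that reads and writes
memory cells, and only these \emph{probes} are counted. We make no assumption
on the number of cells or the length of their addresses.

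\subparagraph{Freezing the middle of the window}
All our algorithms treat most of the window as static. Let $m(\ell)$ be one of
$\sqrt\ell$, $\ell/\log\ell$ and $\ell\log\log\ell/\log\ell$, rounded to an even
number, and let $t$ and $s$ be non-decreasing. An \emph{$(m,t,s)$-core
structure} for $f$ is a data structure with the following properties, for all
large $\ell$.
\begin{itemize}
\item Given $\ell$ and read access to a packed word $u$ with $1\le|u|\le\ell$,
the \emph{core}, it is built in time $\bigO(m(\ell)t(\ell))$.
\item It then maintains two initially empty words $x,y$ of length at most
$6m(\ell)$. In time $\bigO(t(\ell))$ it adds or removes a letter at the left
end of $x$ or the right end of $y$, or returns $f(xuy)$.
\item It uses $\bigO(s(\ell))$ registers, also while it is built.
\end{itemize}

\begin{lemma}\label{lem-core}
If $f$ has an $(m,t,s)$-core structure, then $f$ has a $\tV$-algorithm with
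latency $\bigO(t(4n))$ and space complexity $\bigO(n+s(4n)\log n)$.
\end{lemma}

\begin{proof}
Assume first that $n$ is known. We keep the packed window in a circular buffer,
and we update the integer parts of the square root and the logarithms of its
length along with it. The updates are divided into phases. Let $\ell$ be the
window length at the start of a phase. If $\ell$ is below a suitable constant,
the phase has one update. In the phase following such a phase, and in the first
phase, the window has bounded length and queries are answered directly.

Otherwise the phase has $m=m(\ell)$ updates, and it prepares a core structure
that answers the queries of the next phase. The core $u$ is the window without
its first $3m$ and last $3m$ letters. The next phase has at most $2m$ updates.
Hence during both phases the window is $xuy$ with $|x|,|y|\le 6m$, and $u$ stays
untouched in the buffer.

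We spread the construction over the first $m/2$ updates. From then on the
structure holds a suffix of $x$ and a prefix of $y$. If an update removes a
letter held by the structure, we remove it there too. After each update we add
up to nine missing letters on each side. At first at most $4m$ letters are
missing on each side, so none is missing at the end of the phase. At most two
core structures exist at a time, and each operation takes time $\bigO(t(n))$.

This algorithm is initialized in constant time. Therefore
\cite[Lemma~5]{GJLS} removes the assumption that $n$ is known, turning latency
$T(n)$ into $\bigO(T(4n))$. That lemma is stated for linear space. Its proof
keeps only a copy of the window and two instances of the algorithm for size
bounds of at most $4n$, so it gives the space bound claimed here.
\end{proof}

\section{Runs of finite automata}

Let $\mathcal D$ be a deterministic finite automaton (DFA) with state set $Q$, a
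\emph{partial} transition function, and an integer weight on each transition.
Given a word $z$, a state $q$ and $0\le i\le j\le|z|$, the query $\scan(i,j,q)$
runs $\mathcal D$ from $q$ on $z[i+1:j]$ for as long as possible. It returns the
position and state reached and the total weight.

\begin{lemma}\label{lem-scan}
A word $z$ can be stored in $\bigO(|z|+1)$ registers such that appending a
letter, removing the last letter, and $\scan$ take constant time.
\end{lemma}

\begin{proof}
Consider the graph whose $i$-th column, $0\le i\le|z|$, consists of the nodes
$(i,q)$, $q\in Q$, and whose edges from column $i-1$ to column $i$ are the
transitions for the $i$-th letter. We partition the nodes into paths called
\emph{lanes}, numbered in order of creation. When a column is added, a new node
without predecessors starts a new lane. Every other new node continues the
oldest of the lanes of its predecessors. A node stores its lane and its
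weighted distance from the start of the lane, and a lane stores its last node.
Adding a column changes $\bigO(1)$ registers, and we record their old values in
order to undo it.

A run from $(i,q)$ can leave a lane only at its last node, and only for an
older lane. So every lane that it visits starts in a column $\le i$ and ends in
a column $\ge i$. Such a lane has a node in column $i$, and thus \emph{a run
visits at most $|Q|$ lanes}. To answer a query we jump to the end of the current
lane and follow the outgoing edge, until there is no such edge or the current
lane reaches column $j$. In the latter case we find its node in column $j$ by
inspecting all $|Q|$ candidates.
\end{proof}

For static words and without weights, table lookup saves a logarithmic factor.

\begin{lemma}\label{lem-packed}
A packed word $z$ with $|z|\le\ell$ can be preprocessed with
$\bigO(\ell/\log\ell)$ time and registers such that the position and state
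returned by $\scan(i,|z|,q)$ are found in constant time.
\end{lemma}

\begin{proof}
Choose $\lambda=\Theta(\log\ell)$ such that there are $\bigO(\sqrt\ell)$ words of
length at most $\lambda$, and tabulate the runs of $\mathcal D$ on them. Store the
answers for all $q$ and all multiples $i$ of $\lambda$, working from right to
left. Each of these answers, and each later query, needs one table lookup and
at most one stored answer.
\end{proof}

\section{Context-free languages}

\subsection{Deterministic context-free languages}\label{sec-dcfl}

\begin{theorem}\label{thm-dcfl}
Every deterministic context-free language has a $\tV$-algorithm with latency
$\bigO(\sqrt n)$ and space complexity $\bigO(n\log n)$.
\end{theorem}

We use a standard normal form. For a deterministic context-free language $L$
there is a deterministic pushdown automaton $\mathcal P$ that reads every input
$w\$$ completely, never empties its stack, and enters a final state on the end
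marker $\$$ if and only if $w\in L$; see \cite[Chapter~10]{HU}. We may assume
that every pair $(q,X)$ of a state and a top stack symbol is of one of two
kinds. An \emph{erasing} pair has a single move, which pops $X$ and reads
nothing. A \emph{reading} pair has exactly one move for each letter, which
replaces $X$ by a word of bounded length. To achieve this, follow the
$\eps$-moves from state $q$ with stack $X$ until the stack is empty or a letter
is read, and contract them into one move. Pairs for which neither happens are
unreachable and can be redefined. We write stacks with the top on the left.

\begin{lemma}\label{lem-dcfl}
A word $u$ with $|u|\le\ell$ can be preprocessed in time $\bigO(\ell)$ such that,
given $x$ and $y$, one can test $xuy\in L$ in time $\bigO(|x|+|y|+\log\ell)$.
\end{lemma}

\begin{proof}
Start $\mathcal P$ in state $q$ with stack $\beta$ on the input $u[i+1:|u|]$, and
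stop as soon as the stack is empty or the input is exhausted. Let
$R(i,q,\beta)=(j,p,\alpha)$ consist of the position, state and stack at that
moment. Thus $\alpha=\eps$ or $j=|u|$, and $R(i,q,\eps)=(i,q,\eps)$. If $X$ is a
stack symbol and $R(i,q,X)=(j,p,\alpha)$, then
\begin{equation}\label{eq-R}
R(i,q,X\beta)=\begin{cases}R(j,p,\beta)&\text{if }\alpha=\eps,\\
(j,p,\alpha\beta)&\text{otherwise.}\end{cases}
\end{equation}

We tabulate $R(i,q,X)$ for all single symbols $X$, for decreasing $i$. The
stacks in the table are represented by nodes of a rooted tree with labelled
edges: a node stands for the label of the path from the root to it. The entries
with $i=|u|$ and those of erasing pairs are immediate. For a reading pair we
have $R(i,q,X)=R(i+1,q',\beta)$ with $|\beta|=\bigO(1)$. By \eqref{eq-R} this
takes $\bigO(1)$ lookups. The resulting stack is empty, or it is an earlier stack
followed by a suffix of $\beta$, so $\bigO(1)$ new tree nodes suffice. Hence the
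table and the tree are built in time $\bigO(\ell)$.

Next we compute the heavy path decomposition of the tree \cite{ST}. It
partitions the edges, in linear time, into downward paths such that the path
from the root to any node consists of $\bigO(\log\ell)$ pieces of these paths.
The pieces can be listed in time $\bigO(\log\ell)$. We store the label of each
path by Lemma~\ref{lem-scan}, for the partial DFA over the stack alphabet whose
transitions are the erasing moves.

Given $x$ and $y$, we simulate $\mathcal P$ on $x$ and obtain a state $q$ and a
stack $\beta$ of height $\bigO(|x|+1)$. By \eqref{eq-R}, at most $|\beta|$ lookups
give $R(0,q,\beta)$. Its stack is a tree node followed by a suffix of $\beta$. We
write it as a list of $\bigO(\log\ell)$ factors of path labels, followed by
$\bigO(|x|+1)$ single symbols, and continue the simulation on $y\$$.

A reading move removes the first symbol from the first item of the list and
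prepends $\bigO(1)$ single symbols. An erasing move on a single symbol deletes
that item. Consecutive erasing moves inside a factor are done by one $\scan$,
which either uses up the factor or is followed by a reading move. There are
$|y|+1$ reading moves and $\bigO(|x|+|y|+\log\ell)$ items in total, which gives
the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dcfl}]
If $x$ and $y$ are stored explicitly, Lemma~\ref{lem-dcfl} gives a
$(\sqrt\ell,\sqrt\ell,\ell)$-core structure. Apply Lemma~\ref{lem-core}.
\end{proof}

\subsection{Operator precedence languages}\label{sec-opl}

Consider a context-free grammar in which every right-hand side contains a
terminal and has no two adjacent nonterminals. For terminals $a,b$ let
\begin{itemize}
\item $a\doteq b$ if some right-hand side has a factor $ab$ or $aAb$ with a
nonterminal $A$;
\item $a\lessdot b$ if some right-hand side has a factor $aA$, and $A$ derives a
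sentential form whose first terminal is $b$;
\item $a\gtrdot b$ if some right-hand side has a factor $Ab$, and $A$ derives a
sentential form whose last terminal is $a$.
\end{itemize}
If the three relations are disjoint, the generated language $L$, with or without
the empty word, is an \emph{operator precedence language} \cite{Floyd}. These
languages strictly include the visibly pushdown languages \cite{CM}.

\begin{theorem}\label{thm-opl}
Every operator precedence language, and in particular every visibly pushdown
language, has a $\tV$-algorithm with latency $\bigO(1)$ and space complexity
$\bigO(n)$.
\end{theorem}

We first recall Floyd's parser. Add end markers with $\lend\lessdot a$ and
$a\gtrdot\rend$ for $a\in\Sigma$, and put all pairs that are still unrelated into
$\doteq$. A \emph{form} is a sequence $a_0X_1a_1\cdots X_ka_k$, where the $a_i$
are terminals and each $X_i$ is $\{\eps\}$ or a set of nonterminals. A word is
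viewed as a form with all $X_i=\{\eps\}$. We store a form as the sequence of its
\emph{gaps} $(a_{i-1},X_i,a_i)$. The \emph{type} of a gap is the relation between
its two terminals. A \emph{handle} is a factor $a_iX_{i+1}\cdots X_ja_j$ whose
gaps have the types $\lessdot,\doteq,\dots,\doteq,\gtrdot$, with zero or more
$\doteq$. \emph{Reducing} it means replacing it by the gap $(a_i,X,a_j)$, where
\[
X=\{A : A\to\xi_{i+1}a_{i+1}\cdots a_{j-1}\xi_j
\text{ is a production for some }\xi_r\in X_r\}.
\]
Long handles give $X=\emptyset$, so $X$ can be computed with finite memory while
the handle is read. Different handles have no gap in common. Hence reductions
commute, and every word $z$ has a unique irreducible form $\red(z)$.

A nonempty word $w$ is in $L$ if and only if $\red(\lend w\rend)$ is a single gap
$(\lend,X,\rend)$ with the start symbol in $X$. Indeed, every nonterminal in a gap
derives the factor of $w$ that the gap has replaced. Conversely, the productions
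of a derivation tree for $w$, taken bottom-up, are handles \cite{Floyd}.

\begin{proof}[Proof of Theorem~\ref{thm-opl}]
By Lemma~\ref{lem-core} it suffices to give an $(m,1,m)$-core structure for
$m=\ell/\log\ell$. We parse outwards from the first letter $a_0$ of $u$ in both
directions, and we combine the two results with a two-tape automaton.

\medskip\noindent\emph{The right parser.}
Write $\red(uy)=OS$, where $O$ is the longest prefix without a $\lessdot$-gap.
Then $S$ is empty or starts with a $\lessdot$-gap, and it has no $\gtrdot$-gap.
We regard $O$ as an output tape and $S$ as a stack whose top is the last gap.
When a letter $b$ is appended after the last letter $a$, they change as follows.
\begin{enumerate}
\item Let $e=(a,\{\eps\},b)$.
\item While $e$ has type $\gtrdot$ and $S$ is nonempty, pop gaps up to and
including the topmost $\lessdot$-gap. Together with $e$ they form a handle.
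Reduce it and call the result $e$.
\item If $S$ is empty and $e$ does not have type $\lessdot$, append $e$ to $O$.
Otherwise push $e$ on $S$.
\end{enumerate}
Each letter causes at most one push or one output. Step (2) is the run of a
partial DFA $\mathcal E$ down the stack, continued for as long as possible.

On $u$ the parser makes $\bigO(\ell)$ elementary moves. The effect of $\lambda$
moves depends only on the control state, the next $\lambda$ letters and the top
$\lambda$ gaps. For a suitable $\lambda=\Theta(\log\ell)$ we tabulate these
$\bigO(\sqrt\ell)$ cases. This yields the output and the stack for $u$ as packed
words in time $\bigO(m)$. We preprocess the stack by Lemma~\ref{lem-packed} for
$\mathcal E$.

A gap pushed for a letter of $y$ gets a new record. The record points to the
entry below it, which is a record or a position in the packed stack. It also
stores, for each state of $\mathcal E$, where and in which state the run starting
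at this record ends. These values follow in constant time from those of the
entry below. Popping only moves the top pointer. So a letter is appended in
constant time. It is removed in constant time by restoring the old top pointer
and deleting its record or its output.

\medskip\noindent\emph{Combining two parsers.}
A mirror image of this parser reads $xa_0$ from right to left. Let $z_1$ be its
output, and let $z_2=O$. For a query we temporarily give $\lend$ to the left
parser and $\rend$ to the right parser, which empties both stacks. Then $z_1$
lists the gaps of $\red(\lend xa_0)$ from right to left, has no $\gtrdot$-gap, and
ends with a $\lessdot$-gap. Symmetrically, $z_2=\red(uy\rend)$ has no
$\lessdot$-gap and ends with a $\gtrdot$-gap.

The remaining reductions are made by a deterministic finite automaton
$\mathcal B$ with one one-way head on each of $z_1$ and $z_2$. It holds the gap
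$e$ that lies between the unread parts of the tapes; initially there is none.
In a round, it reads $z_1$ up to and including the next $\lessdot$-gap, unless
$e$ has type $\lessdot$. It then reads $z_2$ up to and including the next
$\gtrdot$-gap, unless $e$ has type $\gtrdot$. The gaps read and $e$ form a handle,
whose reduction is the new $e$. The automaton halts when $e=(\lend,X,\rend)$, and
$X$ answers the query.

\medskip\noindent\emph{Maintaining the run of $\mathcal B$.}
At all times we keep the run of $\mathcal B$ on the current tapes, up to the point
where it halts or needs a symbol from an exhausted tape. Split this run into
maximal \emph{segments} of moves on the same tape. We store a stack with the
first and last configuration of every segment. Segments alternate between the
tapes, so there are at most $2|z_1|+1=\bigO(m)$ of them.

A segment on $z_i$ is a maximal run of the partial DFA formed by the moves of
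$\mathcal B$ on tape $i$. Its end can therefore be computed from any of its
configurations in constant time. We use Lemma~\ref{lem-packed} for the packed
part of $z_2$, and Lemma~\ref{lem-scan} for the rest of $z_2$ and for $z_1$.

Suppose that a symbol is appended to $z_i$. The run changes only if it was
waiting for this symbol. After reading it, $\mathcal B$ has exhausted $z_i$ again,
so at most one segment on the other tape follows. Suppose that the last symbol
of $z_i$ is removed. If it had been read, this happened in one of the last two
segments. We discard that segment and its successor, if there is one, and
recompute the segment from its first configuration, omitting it if it is now
empty. In both cases the run is updated in constant time.

All parts together use $\bigO(m)$ registers and are built in time $\bigO(m)$.
\end{proof}

\subsection{Lower bound for deterministic 1-counter languages}\label{sec-lower}

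A \emph{deterministic 1-counter automaton} has configurations
$(q,c)\in Q\times\mathbb N$, starts in $(q_0,0)$, and accepts by final state. For
each state and letter it has a \emph{zero transition}, used if $c=0$, and a
\emph{positive transition}, used if $c>0$. Both specify a new state. A zero
transition adds $0$ or $1$ to the counter. A positive transition adds $-1$, $0$
or $1$, or it \emph{resets} the counter to $0$. In \cite{GJLS} the state after a
reset may depend on the counter modulo a constant. That model reduces to ours
by keeping the residue in the state. We write $\hat\delta_z(q,c)$ for the
configuration reached from $(q,c)$ on the word $z$. The \emph{configuration
function} of the automaton is $w\mapsto\hat\delta_w(q_0,0)$.

\begin{theorem}\label{thm-lower}
There is a deterministic 1-counter automaton $\mathcal A$ with three states and no
resets such that, in the cell probe model with word size $\bigO(\log n)$,
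\begin{enumerate}[(a)]
\item every $\tV$-algorithm for $L(\mathcal A)$ has latency
$\Omega(\log n/(\log\log n)^2)$;
\item every $\tV$-algorithm for the configuration function of $\mathcal A$ has
latency $\Omega(\log n/\log\log n)$.
\end{enumerate}
Both bounds also hold for the amortized time per operation.
\end{theorem}

The states of $\mathcal A$ are $0,1,2$. State $0$ is initial and state $1$ is
final. The letters are $\mv_{01},\mv_{02},\mv_{10},\mv_{20}$ and $\mathsf d$. They
act by
\begin{align*}
\mv_{pq}&\colon\ (p,0)\mapsto(q,0),\quad (p,c+1)\mapsto(p,c),\quad
(q,c)\mapsto(q,c+1),\\
\mathsf d&\colon\ (0,c+1)\mapsto(0,c),
\end{align*}
and fix all other configurations. Think of $(q,c)$ as the item at depth $c$ in
pile $q$. Then $\mv_{pq}$ moves the top item of pile $p$ onto pile $q$, and
$\mathsf d$ fuses the two top items of pile $0$.

\begin{lemma}\label{lem-encode}
For every surjection $f\colon[N]\to[N']$ with $N\ge2$ there is a word
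$\langle f\rangle$ of length $\bigO(N\log N)$ that takes $(0,c)$ to $(0,f(c))$ for
all $c\in[N]$.
\end{lemma}

\begin{proof}
We radix sort the top $N$ items of pile $0$ by their $f$-values, starting with
the least significant bit. In one pass, each item is moved to pile $1$ if its
bit is $0$ and to pile $2$ otherwise. Then the items on pile $2$ are moved back,
followed by those on pile $1$. A pass has $2N$ letters and is stable. After the
last pass the values are non-decreasing from the top. For $r=0,\dots,N'-1$ we
now fuse the items with value $r$ and move the result to pile $1$. Finally we
move these $N'$ items back.
\end{proof}

For $g\colon[B]\to\{0,1\}$ let $\bar g$ be the word of length $B$ that moves the
item $(0,c)$ to pile $1$ if $g(c)=1$ and to pile $2$ otherwise. It takes the
configurations $(0,c)$, $c\in[B]$, to distinct configurations, and it is accepted
from $(0,c)$ if and only if $g(c)=1$.

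The next lemma says that a message about random permutations is of little use
for predicting $T$ answer bits, even if it is much longer than $T$ bits.

\begin{lemma}\label{lem-guess}
Let $B\ge2^{11}$ and $T=JB$. Let $\sigma=(\sigma_j)_{j\in[J]}$ be permutations of
$[B]$ and $g=(g_j)_{j\in[J]}$ be functions $[B]\to\{0,1\}$, all uniform and
independent. Write $g\circ\sigma=(g_j\circ\sigma_j)_j$. If a function
$\mu(\sigma)$ takes at most $B^{T/4}$ values, then every function $G$ satisfies
\[
\Pr[G(\mu(\sigma),g)=g\circ\sigma]\le2^{1-T/8}.
\]
\end{lemma}

\begin{proof}
Call this probability $p$. Draw $\sigma'$ uniformly from the tuples with
$\mu(\sigma')=\mu(\sigma)$. Given $\mu(\sigma)$ and $g$, the tuples $\sigma$ and
$\sigma'$ are independent and identically distributed. So the Cauchy--Schwarz
inequality gives $p^2\le\Pr[g\circ\sigma=g\circ\sigma']$.

Let $d$ be the number of pairs $(j,i)$ with $\sigma_j(i)\ne\sigma'_j(i)$. The
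equality $g\circ\sigma=g\circ\sigma'$ says that each $g_j$ is constant on each
cycle of $\sigma'_j\circ\sigma_j^{-1}$. For a cycle of length $r\ge2$ this has
probability $2^{1-r}\le2^{-r/2}$. For fixed $\sigma,\sigma'$ the equality thus has
probability at most $2^{-d/2}$.

For each $\sigma$ at most $V=2^TB^{T/2}$ tuples $\sigma'$ have $d\le T/2$. Summing
over the classes $A$ of tuples with equal $\mu$-value, and using $B!\ge(B/e)^B$,
\[
\Pr[d\le T/2]\le\sum_A\frac{|A|}{(B!)^J}\cdot\frac V{|A|}
\le(2e)^TB^{-T/4}\le2^{-T/4}.
\]
Hence $p^2\le2\cdot2^{-T/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $n$ be large, $B=\lceil\sqrt n\rceil$ and $\gamma=\lceil\log n\rceil^2$. Let
$H=\Theta(\log n/\log\log n)$ be maximal with $\gamma^H\le n^{1/4}$. Put $R_0=1$ and
$R_h=\gamma^{h-1}$ for $h\ge1$.

\medskip\noindent\emph{The hard sequence.}
Take the complete $\gamma$-ary tree of height $H$, and number its leaves from left
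to right, starting with $0$. Every leaf $j$ gets a function
$g_j\colon[B]\to\{0,1\}$. Every node $p$ of height $h\ge1$ gets permutations
$\pi_{p,r}$ of $[B]$ for $r\in[R_h]$. All of them are uniform and independent.
Define the surjection $f_p\colon[R_hB]\to[R_{h-1}B]$ by
\[
f_p(rB+i)=(r\bmod R_{h-1})B+\pi_{p,r}(i)\qquad(r\in[R_h],\ i\in[B]).
\]
The hard sequence is the \emph{visit} of the root, where visits are defined as
follows. The visit of an inner node $p$ appends $\langle f_p\rangle$ on the right,
visits the children in order, and removes $\langle f_p\rangle$. The visit of leaf
$j$ appends $\bar g_j$ on the right. Then, for $i=0,\dots,B-1$, it adjusts the
left end so that the window is
\[
\mv_{10}^{\,c}\,\langle f_{p_H}\rangle\cdots\langle f_{p_1}\rangle\,\bar g_j,
\qquad c=(j\bmod R_H)B+i,
\]
and makes a query. Here $p_h$ is the ancestor of $j$ of height $h$. Finally it
removes $\bar g_j$. The prefix $\mv_{10}^{\,c}$ takes $(0,0)$ to $(0,c)$. So just
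before $\bar g_j$ the automaton is in configuration $(0,\sigma_j(i))$, where
\begin{equation}\label{eq-sigma}
\sigma_j=\pi_{p_1,\,j\bmod R_1}\circ\cdots\circ\pi_{p_H,\,j\bmod R_H}.
\end{equation}
In case (a) the answers at leaf $j$ are the values of $g_j\circ\sigma_j$. In case
(b) they determine $\sigma_j$, given $g_j$.

The words $\langle f_p\rangle$ have total length
$\bigO(H\gamma^{H-1}B\log n)=\bigO(\gamma^HB)$, and $c$ runs $\gamma$ times through
$[R_HB]$ in increasing order. Hence the sequence has $\Theta(\gamma^HB)=o(n)$
operations, and the window is always shorter than $n$. Suppose that an algorithm
makes at most $t\gamma^HB$ probes on it in expectation, where $1\le t\le\log n$. It
suffices to show $t=\Omega(H/\log\log n)$ in case (a) and $t=\Omega(H)$ in case
(b).

\medskip\noindent\emph{Choosing a node.}
Let $v$ be a node with parent $p$, and let $T_v$ be the number of queries in its
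visit. Let $W_v$ be the set of cells written during the visit of $p$ before the
visit of $v$. Let $K_v\subseteq W_v$ consist of those cells that the visit of $v$
reads without having written them before.

A read that puts a cell into $K_v$ determines $v$. Namely, $p$ is the lowest node
whose visit contains both this read and the last preceding write to the cell,
and $v$ is the child whose visit contains the read. So $\sum_v|K_v|$ is at most
the number of probes. The sum of $|W_v|$ over one level is at most $\gamma$ times
the number of probes, and the sum of $T_v$ over one level is $\gamma^HB$. Choose
one of the $H$ levels below the root uniformly, and then $v$ uniformly on this
level. Then
\[
\mathbb E[|K_v|/T_v]\le t/H,\qquad\mathbb E[|W_v|/T_v]\le\gamma t .
\]
Also choose a uniformly random function $\eta$ from cells to $[n^3]$. With
probability $1-o(1)$ the whole sequence probes at most $n$ cells and $\eta$ is
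injective on them. By Markov's inequality, the following \emph{good} event has
probability at least $1/3$:
\[
|K_v|\le\kappa:=4tT_v/H,\qquad|W_v|\le S:=4\gamma tT_v,\qquad
\eta\text{ is injective on the probed cells.}
\]
Fix $v$ first. Then fix $\eta$ and all other random choices except the
permutations $\pi=(\pi_{p,r})_r$ of the parent $p$ and the tuple $g$ of functions
at the leaves below $v$. We can do so such that the good event still has
probability at least $1/3$. Write $T=T_v$.

If $p$ has height $h$, there are $J=R_h$ consecutive leaves below $v$, and $T=JB$.
In \eqref{eq-sigma} these leaves use each $\pi_{p,r}$ exactly once, and all other
factors are fixed. So the tuple $\sigma$ of their permutations is uniform and in
bijection with $\pi$.

\medskip\noindent\emph{Simulating the visit of $v$.}
The memory before the visit of $p$ is now fixed. The set $W_v$ and the memory
before the visit of $v$ depend only on $\sigma$. The operations in the visit of
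$v$ depend only on $g$. The \emph{message} of a set $C\subseteq W_v$ lists the
$\eta$-values of its cells, together with their contents before the visit of $v$.
For some constant $b$, sets of size at most $s$ have at most $n^{bs}$ possible
messages.

Given a message and $g$, we simulate the visit of $v$ as follows. If a cell that
is read has been written in the simulation, we use that value. Otherwise we use
the value in the message, if the $\eta$-value of the cell is listed, and else its
value before the visit of $p$. If the good event holds and $K_v\subseteq C$, then
by induction every read returns the true value, so all answers are correct.

In case (b), fix $g$ too, keeping the probability of the good event at least
$1/3$, and take $C=K_v$. For a third of all $\sigma$, a message of at most $\kappa$
cells determines $\sigma$. Thus $n^{b\kappa}\ge(B!)^J/3$. This gives
$\kappa=\Omega(T)$, that is, $t=\Omega(H)$.

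In case (a), let $s=\lfloor T/(8b)\rfloor$, so that $n^{bs}\le B^{T/4}$. If
$\kappa>s/2$, then $t=\Omega(H)$ and we are done. Otherwise let $C$ be a uniformly
random subset of $W_v$ of size $\min(s,|W_v|)$, chosen independently of $g$. For
every good pair $(\sigma,g)$,
\[
\Pr[K_v\subseteq C]\ge\Bigl(\frac{s-\kappa}{S}\Bigr)^{\kappa}
\ge\Bigl(\frac s{2S}\Bigr)^{\kappa}.
\]
Fix the best set $C$ for each $\sigma$. The message is then a function of $\sigma$
with at most $B^{T/4}$ values, and the simulation returns $g\circ\sigma$ with
probability at least $\frac13(s/2S)^\kappa$. Lemma~\ref{lem-guess} yields
$\kappa\log_2(2S/s)\ge T/8-3$. Since $2S/s=\bigO(\gamma t)=\bigO(\log^3n)$, we
obtain $\kappa=\Omega(T/\log\log n)$, that is, $t=\Omega(H/\log\log n)$.
\end{proof}

\subsection{Upper bounds for deterministic 1-counter languages}\label{sec-docl}

\begin{theorem}\label{thm-docl}
The configuration function of every deterministic 1-counter automaton, and hence
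its language, has $\tV$-algorithms with
\begin{enumerate}[(a)]
\item latency $\bigO(\log n/\log\log n)$ and space complexity
$\bigO(n\log^\epsilon n)$, for any fixed $\epsilon>0$;
\item latency $\bigO(\log n)$ and space complexity $\bigO(n)$.
\end{enumerate}
\end{theorem}

As in \cite{GJLS}, large counter values need no separate treatment. The runs on
a word $z$ from the configurations $(q,c)$ with $c\ge|z|$ are either all reset at
the same position, and agree from then on, or they differ by constant shifts of
the counter. Therefore:
\begin{itemize}
\item[$(*)$] For $c\ge c_0\ge|z|$, the value $\hat\delta_z(q,c)$ can be computed in
constant time from $\hat\delta_z(q,c_0)$ and $\hat\delta_z(q,c_0+1)$.
\end{itemize}
We treat the two ends of the window separately. The left end is easy.

\begin{lemma}\label{lem-left}
The infinite linked lists
$\Lambda_x(q)=(\hat\delta_x(q,0),\hat\delta_x(q,1),\dots)$, $q\in Q$, can be stored
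in $\bigO(|x|+1)$ registers such that adding or removing a letter at the left end
of $x$ takes constant time.
\end{lemma}

\begin{proof}
The cells of $\Lambda_\eps(q)$ are implicit: the pair $(q,c)$ serves as a pointer
to the cell with value $(q,c)$. For $\Lambda_{ax}(q)$ we create a new first cell.
Its value is the first or second entry of some $\Lambda_x(q')$, as given by the
zero transition for $(q,a)$. If the positive transition enters $q''$ and adds
$d$, the rest of the list is $\Lambda_x(q'')$ without its first $1+d$ cells. If it
enters $q''$ and resets, the rest is one new cell that holds $\hat\delta_x(q'',0)$
and points to itself. Old cells never change, so the step is easily undone.
\end{proof}

\begin{lemma}\label{lem-right}
Let $2\le k\le M$. After an initialization in time $\bigO(M)$, an initially empty
word $y$ with $|y|\le M$ can be stored in $\bigO(kM)$ registers such that appending
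a letter, removing the last letter, and computing $\hat\delta_y(q,c)$ take time
$\bigO(k+\log_kM)$.
\end{lemma}

\begin{proof}
We follow all runs at once and unite runs that meet. One letter can make many
runs meet, so we postpone unions and do those with the smallest counters first.
We begin with the case that letters are only appended, and we call $|y|$ the
current \emph{time}.

\medskip\noindent\emph{Tokens.}
A \emph{token} is created in some configuration and from then on, conceptually,
follows the automaton. Initially there is one token in each configuration $(q,c)$
with $c\le M+1$. By $(*)$ it suffices to locate these tokens. Each letter will
create $\bigO(1)$ more. A token is \emph{live}, or it has a \emph{leader}, which is
a token in the same configuration. Following leaders always ends in a live token.

Each token has a \emph{stamp}, consisting of a time and its configuration at that
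time. We ensure that a live token has used only positive non-reset transitions
since the time of its stamp. These transitions form a partial DFA with weights
$-1,0,1$, for which we store $y$ by Lemma~\ref{lem-scan}. So one $\scan$ gives the
configuration of a live token.

\medskip\noindent\emph{Unions.}
Each token has a \emph{rank}, initially $0$. A \emph{peer} of $v$ is a token that
has leader $v$ and the same rank as $v$. A live token keeps a list of its peers,
of which there are fewer than $k$. Two live tokens $u,v$ are \emph{united} as
follows. If their ranks differ, the one of higher rank becomes the leader of the
other. Otherwise $v$ becomes the leader of $u$ and of all peers of $u$, and if $v$
now has at least $k$ peers, its rank is incremented. This takes time $\bigO(k)$.
The only other way in which a token will get a leader is that a live token is
assigned a live leader of strictly higher rank.

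Ranks do not decrease along a chain of leaders, and a peer has no peers. So no
rank occurs three times in such a chain. An increment from $\rho$ to $\rho+1$ uses
up at least $k$ tokens of rank $\rho$, which never become peers again. Hence at
most $\bigO(M)/k^\rho$ tokens ever reach rank $\rho$. Thus all ranks and all chain
lengths are bounded by some $h=\bigO(\log_kM)$.

\medskip\noindent\emph{Organizing the live tokens.}
We store the live tokens in two ways. First, each state $q$ has a \emph{counter
tree}. It has an auxiliary root, and its nodes of depth $c+1$ are exactly the live
tokens in configuration $(q,c)$. Initially these trees are paths. Second, the live
tokens in state $q$ are kept in doubly linked \emph{buckets}, one for each rank.
The array of these buckets belongs to the lane of the node $(|y|,q)$ from the
proof of Lemma~\ref{lem-scan}. We maintain the invariant
\begin{equation}\label{eq-inv}
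\text{for all $d\ge0$, at most $|Q|(d+1)$ live tokens have counter at most $d$.}
\end{equation}

\medskip\noindent\emph{Appending the $j$-th letter $a$.}
We append $a$ in the structure of Lemma~\ref{lem-scan} and do four steps.
\begin{enumerate}
\item Detach the at most $2|Q|$ live tokens with counter $0$ or $1$ from their
parents in the counter trees. This leaves $\bigO(1)$ \emph{pieces}: single tokens
with counter $0$, and subtrees whose top token has counter $1$. Take the former
out of their buckets, apply their zero transitions, and stamp them anew.

\item For each state $q$ whose positive transition on $a$ is a reset, consider the
tokens in the buckets of $q$. They all reach the same configuration. Pick one of
them, $v$, of maximal rank $\rho$. Unite it with further ones of rank $\rho$ until
its rank increases or none is left. This sets fewer than $2k$ leader pointers.
The remaining tokens have smaller rank than $v$. We make $v$ their leader
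\emph{without touching them}, by recording $v$ in a table entry $P[j,q]$. We empty
the buckets of $q$, replace the subtrees of state $q$ by the single piece $v$, and
stamp $v$ anew.

\item In every other subtree all tokens use the same transition, so they need not
be touched. If a lane ends by running into an older lane, splice its nonempty
buckets into those of the older lane. The emptied arrays are reused for the new
lanes. For each $q$, create new tokens in $(q,0)$ and $(q,1)$ as a path below the
root for $q$. The top token of every piece now has counter at most $2$, so the
piece can be attached to a root or to a new token. Put the new and the restamped
tokens into their buckets.

\item In each counter tree, repeat the following $4|Q|$ times, or until the tree
is a path. Take the topmost node with at least two children and unite two of its
children. The one that stays live inherits the children of both. Update the
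buckets.
\end{enumerate}

The leaders assigned in step (2) can be recovered in constant time. For a token
without a leader pointer, do a $\scan$ from its stamp to the end of $y$. If the end
is reached, the token is live. Otherwise the run stops at a position $j-1$ in a
state $q$, and the leader is $P[j,q]$. So a query takes time $\bigO(h)$.

We verify \eqref{eq-inv}. After step (3), a live token with counter at most $d$
either had counter at most $d+1$ before, or survived a reset, or is new. There are
at most $|Q|(d+2)+|Q|+2|Q|=|Q|(d+1)+4|Q|$ such tokens. Each union in step (4)
happens at the smallest depth at which its tree has two nodes. So if some tree
still has two tokens with the same counter $c\le d$ after step (4), then all its
$4|Q|$ unions removed tokens with counter at most $d$. Otherwise every
configuration with counter at most $d$ holds at most one live token. In both cases
\eqref{eq-inv} holds for $d$.

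\medskip\noindent\emph{Time and space.}
A node of a counter tree stores a doubly linked list of its children and no parent
pointer. Partition each tree into maximal downward paths in which every node but
the last has exactly one child. The two ends of each such path point to each
other. The node needed in step (4) is the last node of the path of the root. Every
change above concerns a node that is last in its path or within distance two of
the first node, and lists of children are concatenated as a whole. Hence
$\bigO(1)$ paths are split or joined per letter, each in constant time. Unions take
time $\bigO(k)$, and going through the bucket arrays takes time $\bigO(h)$. So a
letter is appended in time $\bigO(k+h)$.

To remove letters, we log the old value of every register that is written, and we
roll the log back. It remains to bound the number of writes made while the letters
of the current word $y$ were appended. There are $\bigO(k)$ writes per letter, plus
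$\bigO(1)$ for each nonempty bucket of a lane that ends. Charge such a bucket to one
of its tokens. Since a run visits at most $|Q|$ lanes, a token is charged at most
$|Q|$ times per stamp. There are $\bigO(M)$ stamps, so the log has $\bigO(kM)$
entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-docl}]
For (a) assume $\epsilon\le1$, and let $t=\log\ell/\log\log\ell$ and
$k=\lceil(\log\ell)^{\epsilon/2}\rceil$. For (b) let $t=\log\ell$ and $k=2$. In both
cases let $m=\ell/t$. We give an $(m,t,km)$-core structure, so that
Lemma~\ref{lem-core} yields the stated bounds.

We first tabulate $\hat\delta_u(q,c)$ for all $q$ and all $c\le6m$. To do so, cut $u$
into $\bigO(\ell/m)$ blocks of length at most $m$. For each block $z$ in turn, build
the lists $\Lambda_z(q)$ by Lemma~\ref{lem-left}, copy their first $m+2$ entries into
arrays, and advance all $\bigO(m)$ configurations over $z$, using $(*)$. This takes
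time $\bigO(\ell)=\bigO(mt)$ in total and $\bigO(m)$ registers.

We store $x$ by Lemma~\ref{lem-left} and $y$ by Lemma~\ref{lem-right} with $M=6m$. A
query reads $\hat\delta_x(q_0,0)$, whose counter is at most $6m$, applies the table
for $u$, and then applies $\hat\delta_y$. Every operation takes time
$\bigO(k+\log_kM)=\bigO(t)$.
\end{proof}

\section{Open problems}\label{sec-open}

For membership in deterministic 1-counter languages we did not close the gap
between $\log n/(\log\log n)^2$ and $\log n/\log\log n$. We expect the upper bound
to be the truth. Grouping $\log n$ window operations into one gives a dynamic
problem whose operations have $\bigO(\log n)$ bits of input and output. For this
problem Theorem~\ref{thm-lower}(a) gives $\Omega((\log n/\log\log n)^2)$ probes per
operation. To our knowledge no higher cell probe bound is known for any explicit
dynamic problem of this kind \cite{Lar,Ko}, so a better analysis of our hard
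sequence would set a new record.

Our hard sequence needs removals at the right end. Do deterministic 1-counter
languages have constant latency in the one-way models? It is also open whether the
latency of Theorem~\ref{thm-docl}(a) or of Theorem~\ref{thm-dcfl} can be reached
with $\bigO(n)$ bits, and whether a polynomial lower bound for deterministic
context-free languages can be proved without a hypothesis.

\end{document}
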